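\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\hp}{\widehat\phi_N}
\newcommand{\hm}{\widehat\mu_N}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ii}{\mathrm{i}}

\title{On the bias and the Gaussian fluctuations of linear spectral statistics of block correlation matrices of high-dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the block correlation matrix of $M$ independent complex Gaussian time series, computed from $N$ windows of length $L$, when $M\to\infty$ and $ML/N\to c_\star\in(0,\infty)$. Loubaton and Mestre proved that its eigenvalue distribution converges to the Marchenko--Pastur law. They also bounded the error on linear statistics when $L=\mathcal O(N^\beta)$, $\beta<4/5$. With no restriction on $L$ and no summability condition on the covariances, we give a necessary and sufficient condition for this convergence. We compute the bias of order $1/M$ and find the optimal order of the remainder. When the spectral densities are asymptotically flat at the scale $1/L$, we prove a central limit theorem at the scale $1/(M\sqrt L)$, with an explicit variance, for $\mathcal C^1$ test functions. Finally, for short-memory series and $M\geq(\log N)^4$, the centering can be chosen independently of the unknown spectral densities when $M=o(L^{3/2})$. This threshold is optimal.
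\end{abstract}

\section{Introduction}

\subsection{Problem addressed and motivation}

Let $y_1,\dots,y_M$ be stationary scalar time series observed at times $1,\dots,N+L-1$, and let $Y_m$ be the $L\times N$ Hankel matrix with entries $(Y_m)_{i,n}=y_{m,n+i-1}$. Correlations between the series at lags smaller than $L$ are recorded by the $ML\times ML$ block correlation matrix $\widehat{\mathcal R}_{\mathrm{corr},L}$, whose block $(m,m')$ is
\[
(Y_mY_m^*)^{-1/2}\,Y_mY_{m'}^*\,(Y_{m'}Y_{m'}^*)^{-1/2}.
\]
We denote its empirical eigenvalue distribution by $\hm$. We study the statistics $\hp=\int\phi\,d\hm$ under the hypothesis that the series are independent, when $c_N=ML/N$ has a positive limit $c_\star$.

Let $\mu_{mp,c}$ be the Marchenko--Pastur law of parameter $c$. Loubaton and Mestre \cite{LM20} proved that $\hm\to\mu_{mp,c_\star}$ when $L=\mathcal O(N^\beta)$ with $\beta<1$, the spectral densities are bounded above and below, and the covariances are summable against the weight $(1+|k|)^{\gamma_0}$. They also use a summability condition taken jointly over the series. For $\beta<4/5$ and $\phi$ smooth with compact support, the three estimates of their main theorem add up to
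\begin{equation}\label{eq:old}
\Big|\hp-\int\phi\,d\mu_{mp,c_N}\Big|\prec\frac1M+\frac1{L^{\gamma_0}}+\frac1{L^{2\min(\gamma',1)}}\qquad(\gamma'<\gamma_0,\ \gamma'\ne1).
\end{equation}
Here $x_N\prec x_N'$ means that for each $\epsilon>0$ there is $a>0$ such that $\mathbb P(x_N>N^\epsilon x_N')\le e^{-N^a}$ for large $N$.

This bound does not tell which errors are really present, and it does not allow one to set the level of a test. The purpose of this paper is to find the true size of the error and its limit law, and to decide when this law is free of the unknown spectral densities.

\subsection{On the literature}

The matrix with blocks $Y_mY_{m'}^*/N$, without normalization, was studied in \cite{Lo16} for white noises and in \cite{LM17} for general spectral densities. These papers and \cite{LM20} contain no central limit theorem (CLT), and we know of none for $\widehat{\mathcal R}_{\mathrm{corr},L}$ with $L\to\infty$.

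For $L=1$ and independent observations, CLTs were proved in \cite{GHPY,MV}. The effect of serial correlation on the sum of the squared correlations is studied in \cite{HKK}. Bao, Hu, Xu and Zhang \cite{BHXZ} obtained a CLT for block correlation matrices built from independent observations. We use their representation of such a matrix by a sum of independent projections. Their theorem does not apply to Hankel blocks: the variance of the unnormalized trace is of order $1$ in their model, and of order $L$ in ours. In this respect our matrix is closer to the random band matrices of \cite{AZ,LS,Sh}. In the frequency domain, the smoothed spectral coherence matrix is studied in \cite{LR}, and a CLT for it is proved in \cite{LRV}.

Several ingredients below come from these works. The operators $\Psi_m$, the functions $\epsilon_m$ and the role of the identity $\int\epsilon_m=0$ are from \cite{LM17,LM20}. Our stability argument uses imaginary parts in the manner of \cite{HLN,LM17}. The martingale decomposition follows \cite{BS}, and the extension of a CLT by means of a variance bound is standard \cite{PS,Sh}.

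\subsection{Assumptions}

\begin{assum}\label{a1}
The series $y_m$ are independent, centered, stationary and circularly symmetric complex Gaussian. They have nonzero spectral densities $\mathcal S_m$, which may depend on $N$.
\end{assum}

\begin{assum}\label{a2}
As $N\to\infty$, we have $M\to\infty$ and $c_N=ML/N\to c_\star\in(0,\infty)$.
\end{assum}

Integrals in $\nu$ or $\mu$ are taken over $\mathbb R/\mathbb Z$, and $d\nu$ is often omitted. Put $r_m(k)=\int\mathcal S_me^{2\pi\ii k\nu}$ and
\[
d(\nu)=(e^{2\pi\ii j\nu})_{j=0}^{L-1},\qquad w(\nu)=N^{-1/2}(e^{-2\pi\ii n\nu})_{n=1}^N .
\]
The covariance matrix of $L$ consecutive values of $y_m$ is $\mathcal R_m=\int\mathcal S_m\,dd^*$. Define
\[
\epsilon_m(\nu)=\tfrac1L\,\mathcal S_m(\nu)\,d(\nu)^*\mathcal R_m^{-1}d(\nu)-1 .
\]
This function has integral zero, and it vanishes for a white noise.

\begin{assum}\label{a3}
There is a constant $\kappa_0$ such that $1+\epsilon_m\le\kappa_0$ for all $N$ and $m$.
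\end{assum}

Let $E_m=N\int\epsilon_m\,ww^*$ be the $N\times N$ Toeplitz matrix associated with $\epsilon_m$, and let $\overline E=\frac1M\sum_mE_m$. Serial correlation enters our results through
\[
\eta_N=\frac1N\Tr\overline E^{\,2},\qquad\theta_N=\frac1M\sum_{m=1}^M\frac1N\Tr E_m^2,\qquad0\le\eta_N\le\theta_N\le\kappa_0^2 .
\]
Some statements need one or both of the following conditions of \cite{LM20}. The first one implies Assumption \ref{a3}.

\begin{assum}\label{a4}
There are constants $0<s_{min}\le s_{max}<\infty$ such that $s_{min}\le\mathcal S_m\le s_{max}$ for all $N$ and $m$.
\end{assum}

\begin{assum}\label{a5}
For some $\gamma_0>0$, $\sup_{N,m}\sum_k(1+|k|)^{\gamma_0}|r_m(k)|<\infty$. We then put $\gamma=\min(\gamma_0,1)$.
\end{assum}

Under Assumption \ref{a4}, Lemma \ref{le:reg} below shows that $\theta_N=\mathcal O(\rho_N)$, where
\[
\rho_N=\frac1M\sum_{m=1}^M\sum_{k\in\mathbb Z}\min\Big(1,\frac{|k|}L\Big)^2|r_m(k)|^2 .
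\]
Assumption \ref{a5} gives $\rho_N=\mathcal O(L^{-2\gamma})$.

\subsection{Main Result}

We call $\phi:\mathbb R\to\mathbb R$ \emph{admissible} if it is of class $\mathcal C^1$ and $\phi'$ has at most polynomial growth. Put
\[
a_k(\phi,c)=\frac1\pi\int_0^\pi\phi(1+c+2\sqrt c\cos\alpha)\cos(k\alpha)\,d\alpha,\qquad
\sigma^2(\phi)=\sum_{k\ge2}\frac{2k}{k+1}\,a_k(\phi,c_\star)^2 .
\]
We write $\hp^\w$ for the statistic computed from $M$ independent white noises, with the same $L$ and $N$. Its law involves no unknown parameter. Below, $N$ is large enough and $\kappa$ is a constant independent of $L,M,N$.

\begin{theorem}\label{th:main}
Let Assumptions \ref{a1}--\ref{a3} hold.

(i) The measure $\hm$ converges weakly almost surely to $\mu_{mp,c_\star}$ if and only if $\eta_N\to0$.

(ii) If $\phi$ is smooth and admissible, then
\begin{equation}\label{eq:bias}
\Big|\E\hp-\int\phi\,d\mu_{mp,c_N}+\frac{1+\theta_N}M\,a_2(\phi,c_N)\Big|\le\kappa\Big(\frac1{M^2}+\eta_N\Big).
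\end{equation}

(iii) If $\phi$ is admissible and $|\phi'|\le1$, then $\Var\hp\le\kappa/(M^2L)$ and, for all $s>0$,
\[
\mathbb P\Big(|\hp-\E\hp|>\frac s{M\sqrt L}+\kappa e^{-M^{1/3}/\kappa}\Big)\le4e^{-s^2/\kappa}.
\]

(iv) Suppose that Assumption \ref{a4} holds, $L\to\infty$ and $\rho_N\to0$. For every admissible $\phi$,
\[
M\sqrt L\,\big(\hp-\E\hp\big)\longrightarrow\mathcal N(0,\sigma^2(\phi))\quad\text{in distribution.}
\]

(v) Suppose that Assumptions \ref{a4} and \ref{a5} hold, $M\ge(\log N)^4$ and $M=o(L^{2\gamma-1/2})$. For every smooth admissible $\phi$,
\[
M\sqrt L\,\big(\hp-\E\hp^\w\big)\longrightarrow\mathcal N(0,\sigma^2(\phi))\quad\text{in distribution.}
\]
If moreover $L=o(M^2)$, then $\E\hp^\w$ may be replaced by $\int\phi\,d\mu_{mp,c_N}-a_2(\phi,c_N)/M$.
\end{theorem}

In items (i)--(iv), $M$ may grow arbitrarily slowly. Items (ii) and (iii) give the following improvement of \eqref{eq:old}.

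\begin{corollary}
Let Assumptions \ref{a1}--\ref{a5} hold, and let $L=\mathcal O(N^\beta)$ for some $\beta<1$. If $\phi$ is smooth with compact support, then
\[
\Big|\hp-\int\phi\,d\mu_{mp,c_N}+\frac{a_2(\phi,c_N)}M\Big|\prec\frac1{M\sqrt L}+\frac1{M^2}+\frac1{L^{2\min(\gamma_0,1)}} .
\]
\end{corollary}

Thus the restriction $\beta<4/5$, the joint summability condition and the term $L^{-\gamma_0}$ can all be removed, and the term $1/M$ is an explicit bias. The next result shows that the remaining terms, and the growth condition on $M$ in item (v), cannot be improved.

\begin{proposition}\label{pr:opt}
Let Assumptions \ref{a1}--\ref{a3} hold and let $\phi(\lambda)=\lambda^2$.

(i) We have
\[
\E\hp=1+c_N+c_N\eta_N-\frac{c_N(1+\theta_N)}M+\mathcal O\Big(\frac1{M^2}+\frac{\sqrt{\eta_N}}M\Big).
\]

(ii) Let $L\to\infty$. For every $\gamma_0>0$, there are spectral densities satisfying Assumptions \ref{a4} and \ref{a5} for which $\eta_N=\theta_N\asymp L^{-2\gamma}$. If $\gamma_0>1/2$ and $\liminf M/L^{2\gamma-1/2}>0$, they satisfy $\liminf M\sqrt L\,(\E\hp-\E\hp^\w)>0$.
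\end{proposition}

In the last situation, no deterministic centering that is independent of the spectral densities can give the limit in Theorem \ref{th:main}(v). The term $M^{-2}$ in \eqref{eq:bias} is also attained. For white noises, $L=1$ and $\phi(\lambda)=\lambda^3$, expanding $\Tr(\sum_mP_m)^3$ with the notation of Section \ref{sec:prel} gives $\E\hp=1+3c_N(1-\frac1M)+c_N^2(1-\frac1M)(1-\frac2M)$.

For $\gamma_0\ge1$ and $L\asymp N^\beta$, we therefore obtain a test of known asymptotic level for all $\beta\in(2/5,1)$, and the value $2/5$ is sharp. The centering is explicit for $\beta\in(2/5,2/3)$. For larger $\beta$ it can be computed by simulating white noises.

We do not treat real or non-Gaussian series, nor $\phi=\log$. We do not know whether item (v) needs the condition $M\ge(\log N)^4$, and we prove that its other growth condition is necessary only for $\gamma_0>1/2$.

\subsection{Outline of the proof of Theorem \ref{th:main}}

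In \cite{LM20}, the estimated diagonal blocks are first replaced by their expectations. This produces the errors $1/M$ and $L^{-\gamma_0}$, and we avoid this step.
\begin{enumerate}
\item Section \ref{sec:prel} reduces the problem to a sum of $M$ independent projections.
\item Section \ref{sec:var} proves item (iii). When $M$ grows slowly, we cannot exclude small eigenvalues of $Y_mY_m^*/N$. An integration by parts shows that their contribution to the Poincar\'e inequality is controlled by their expected number.
\item Section \ref{sec:mean} proves items (i) and (ii). The expected resolvent approximately solves a matrix equation, which is stable in the normalized Frobenius norm. Its trace is then computed to second order.
\item Section \ref{sec:clt} proves item (iv) by a martingale argument.
\item Section \ref{sec:white} compares the series with white noises. It proves item (v) and Proposition \ref{pr:opt}(ii).
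\end{enumerate}

\subsection{Notations}

We write $c=c_N$ and $p=L/N=c/M$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\tr$ is the trace divided by the dimension of the matrix. For a square matrix, random or not, we put
\[
\|A\|_q=(\E\tr|A|^q)^{1/q}.
\]
These norms satisfy H\"older's inequality. Scalars are identified with multiples of the identity, and $\Imm A=(A-A^*)/2\ii$.

The symbols $\kappa$, $C(z)$ and $\omega_M$ may change from line to line. Here $C(z)$ is a polynomial in $|z|$ and $1/|\Imm z|$ with constant coefficients, and $\omega_M=\kappa\exp(-M^{1/3}/\kappa)$. We write $\mathcal O_z(x)$ for a quantity bounded by $C(z)x$. By Cauchy's formula, such a bound on an analytic function of $z$ also holds for its derivative.

\subsection{Background on Gaussian inequalities and Stieltjes transforms}

We use the following known results. Let $x_k$ be finitely many independent standard complex Gaussian variables.

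\emph{Poincar\'e and concentration inequalities} \cite{PS,AGZ}. We have $\Var F\le\E\sum_k(|\partial_{x_k}F|^2+|\partial_{\bar x_k}F|^2)$. If $F$ is real and $1$-Lipschitz, then $\mathbb P(|F-\E F|>s)\le2e^{-s^2/\kappa}$.

\emph{Noncommutative Khintchine inequality} \cite[\S9.8]{Pi}. For deterministic matrices $B_k$ and an integer $r\ge1$,
\begin{equation}\label{eq:nck}
\E\Tr\Big|\sum x_kB_k\Big|^{2r}\le(\kappa r)^r\Big[\Tr\Big(\sum B_kB_k^*\Big)^r+\Tr\Big(\sum B_k^*B_k\Big)^r\Big].
\end{equation}

\emph{Moments of Gaussian matrices} \cite[Lemma 2.5 and Theorem 2.7]{BBH}. Let $\mathcal W$ be a centered Hermitian Gaussian matrix. Put $\sigma_1^2=\|\E\mathcal W^2\|$ and $\sigma_2^2=\sup_{\|B\|_F\le1}\E|\Tr B\mathcal W|^2$. Then
\begin{equation}\label{eq:bbh}
\|\mathcal W\|_{2r}\le2\sigma_1+\kappa r^{3/4}\sqrt{\sigma_1\sigma_2}\qquad(r\in\mathbb N).
\end{equation}

\emph{Helffer--Sj\"ostrand formula} \cite[\S5.5]{AGZ}. If the Stieltjes transform of a finite signed measure $\mu$ is $\mathcal O_z(x)$ on $\mathbb C^+$, then $|\int\phi\,d\mu|\le\kappa x$ for every smooth $\phi$ with compact support.

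\emph{Martingale CLT} \cite[Chapter 3]{HH}. Consider a triangular array of real martingale differences. If the sum of the conditional variances tends to a constant $\sigma^2$ in probability and the sum of the fourth moments tends to $0$, then the row sums converge in distribution to $\mathcal N(0,\sigma^2)$.

Finally, let $t=t(z)$ be the Stieltjes transform of the probability measure $c\mu_{mp,c}+(1-c)\delta_0$. With $b=1/(1+t)$ and $\zeta=-\sqrt c\,bt$, the Marchenko--Pastur equation reads
\begin{equation}\label{eq:mp}
1/t=cb-z,\qquad\text{or equivalently}\qquad z=1+c+\sqrt c\,(\zeta+1/\zeta).
\end{equation}
We have $|b|\le|z|/|\Imm z|$. Taking imaginary parts in \eqref{eq:mp} gives $1-|\zeta|^2=|t|^2\Imm z/\Imm t\ge1/C(z)$. For $\phi_z(\lambda)=1/(\lambda-z)$, the expansion of the Poisson kernel gives
\begin{equation}\label{eq:ak}
a_k(\phi_z,c)=-\frac{\zeta^{k+1}}{\sqrt c\,(1-\zeta^2)}=\zeta^{k-1}\zeta'(z).
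\end{equation}

\section{Preliminary results on the normalized Hankel blocks}\label{sec:prel}

\subsection{Reduction to a sum of projections}

Write $y_{m,n}=\int e^{2\pi\ii n\nu}\sqrt{\mathcal S_m}\,dZ_m$, where the $Z_m$ are independent standard complex white noises on the circle. With $v_m=\sqrt{\mathcal S_m}\,\mathcal R_m^{-1/2}d$, put
\[
X_m=N^{-1/2}\mathcal R_m^{-1/2}Y_m=\int v_mw^*\,dZ_m,\qquad\Gamma_m=X_mX_m^*,\qquad U_m=\Gamma_m^{-1/2}X_m .
\]
The matrix $\Gamma_m$ is almost surely invertible, since $\det\Gamma_m$ is a nonzero polynomial in a nondegenerate Gaussian vector. The matrix $P_m=U_m^*U_m$ is the orthogonal projection associated with the row space of $Y_m$. Hence $\widehat{\mathcal R}_{\mathrm{corr},L}$ has the same nonzero eigenvalues as $H=\sum_mP_m$, and
\[
ML\,\hp=\Tr\phi(H)+(ML-N)\phi(0),\qquad\Tr H=ML,\qquad\|H\|\le M .
\]

We omit the index $m$ when only one block is involved. We have
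\[
\int vv^*=I,\qquad\int ww^*=\frac IN,\qquad\|w\|=1,\qquad\|v\|^2=L(1+\epsilon_m)\le\kappa_0L .
\]
It follows that, for any $N\times L$ matrix $B$ and any $f\in L^2(\mathbb R/\mathbb Z;\mathbb C^L)$,
\begin{equation}\label{eq:basic}
\int|w^*Bv|^2\le\kappa_0p\|B\|_F^2,\qquad\Big\|\int fv^*\Big\|_F^2\le\int\|f\|^2 .
\end{equation}
The second bound is Bessel's inequality.

We can also write $X=\sum_kx_kA_k$ with finitely many independent standard complex Gaussian variables $x_k$ and deterministic $A_k$. For every sesquilinear form $\mathfrak s$, we have $\sum_k\mathfrak s(A_k,A_k)=\int\mathfrak s(vw^*,vw^*)$, since both sides equal $\E\,\mathfrak s(X,X)$. In particular $\sum_k|\partial_{x_k}F|^2=\int|\partial_\nu F|^2$, where $\partial_\nu$ denotes the holomorphic derivative with respect to $X$ in the direction $v(\nu)w(\nu)^*$.

For deterministic $A$ and $D$, put
\[
\Psi(A)=\E XAX^*=\int(w^*Aw)\,vv^*,\qquad\Psi^\dagger(D)=\E X^*DX=\int(v^*Dv)\,ww^* .
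\]
These linear maps are completely positive and adjoint to each other. They satisfy $\Psi(I)=I$ and $\Psi^\dagger(I)=p\Lambda_m$, where $\Lambda_m=I+E_m\le\kappa_0$ and $\tr E_m=0$. Positivity, \eqref{eq:basic} and duality give
\begin{equation}\label{eq:psi}
\|\Psi A\|\le\|A\|,\quad\|\Psi^\dagger D\|\le\kappa p\|D\|,\quad\|\Psi A\|_2\le\kappa\|A\|_2,\quad\|\Psi^\dagger D\|_2\le\kappa p\|D\|_2 .
\end{equation}

\subsection{Control of quadratic forms and of the large eigenvalues}

Put $\Delta(A)=XAX^*-\Psi(A)$, so that $\Gamma=I+\Delta(I)$, and put $\langle A,A'\rangle=p\tr(\Lambda_mA\Lambda_mA')$. The next lemma is proved in Appendix \ref{app:quad}. We shall also apply it conditionally, to matrices that depend on the other blocks.

\begin{lemma}\label{le:quad}
For deterministic $N\times N$ matrices, the following statements hold.

(i) $\|\Delta(A)\|_q\le\kappa q\sqrt p\,\|A\|$ for all $q\ge2$.

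(ii) $\E\tr\Delta(A)\Delta(A')=\langle A,A'\rangle$. In particular $\|\Delta(A)\|_2\le\kappa\sqrt p\,\|A\|_2$.

(iii) $|\E\tr\Delta(A_1)\Delta(A_2)\Delta(A_3)|\le\kappa p^2\|A_1\|\|A_2\|\|A_3\|$.
\end{lemma}

Since $XAX^*=\Gamma^{1/2}UAU^*\Gamma^{1/2}$ and $|\Gamma^{1/2}-I|\le|\Gamma-I|$, item (i) gives
\begin{equation}\label{eq:UAU}
\|UAU^*-\Psi(A)\|_2\le\kappa\sqrt p\,\|A\| .
\end{equation}
Let $\mathsf n_m$ be the number of eigenvalues of $\Gamma_m$ outside $[3/4,5/4]$. Item (i), with $q$ a small multiple of $\sqrt M$, gives
\begin{equation}\label{eq:n}
\E\,\mathsf n_m\le L\omega_M .
\end{equation}
We put $\Pi=\mathbf 1_{[0,1/2)}(\Gamma)$ and $\chi(x)=x^{-1/2}\mathbf 1_{[1/2,\infty)}(x)$.

\begin{lemma}\label{le:tail}
There is a constant $\lambda_\star>(1+\sqrt{c_\star})^2$ such that $\E\hm((\lambda_\star,\infty))\le\omega_M$.
\end{lemma}

\begin{proof}
Stack the $X_m$ into an $ML\times N$ matrix, and let $\mathcal W$ be its Hermitian dilation. Then $\sigma_1^2\le\kappa$, and $\sigma_2^2\le\kappa p$ by \eqref{eq:basic}. Apply \eqref{eq:bbh} with $r=\lfloor M^{1/3}\rfloor$ and then Markov's inequality. For a large constant $\lambda_\star$, the expected number of eigenvalues of $\sum_mX_m^*X_m$ above $\lambda_\star/2$ is at most $N\omega_M$.

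Moreover $P_m\le2X_m^*X_m+U_m^*\Pi_mU_m$, and the last matrix has rank at most $\mathsf n_m$. The result follows from Weyl's inequalities and \eqref{eq:n}.
\end{proof}

Since $\|H\|\le M$, a function of polynomial growth that vanishes on $[0,\lambda_\star]$ contributes at most $\omega_M$ to $\E\hp$. In items (ii) and (v) of Theorem \ref{th:main}, the expectations may therefore be evaluated for compactly supported $\phi$.

\subsection{Evaluation of the distance to a white noise}

A superscript $\w$ denotes the objects obtained by replacing $v_m$ by $d$, with the same $Z_m$. Put $h_m(\nu)=\|v_m(\nu)-d(\nu)\|/\sqrt L$. Then $|\epsilon_m|\le\kappa h_m$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:psidiff}
\|\Psi_m(A)-\Psi^\w(A)\|_2^2\le\kappa\,\E\int|w^*Aw|^2h_m^2 .
\end{equation}
The following lemma is proved in Appendix \ref{app:reg}.

\begin{lemma}\label{le:reg}
Under Assumption \ref{a4}, and with $\ell_k=\min(1,|k|/L)$,
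\begin{gather*}
\tr E_m^2\le\|\epsilon_m\|_{L^2}^2\le\kappa\sum_k\ell_k^2|r_m(k)|^2,\\
\|h_m\|_{L^2}^2\le\kappa\sum_k\ell_k|r_m(k)|^2,\qquad\|h_m\|_{L^\infty}\le\kappa\sum_k\ell_k^{1/2}|r_m(k)| .
\end{gather*}
\end{lemma}

\section{Study of the variance}\label{sec:var}

\subsection{Contribution of the small eigenvalues of $\Gamma_m$}

Differentiating $P=X^*\Gamma^{-1}X$ gives $\partial_\nu P=U^*\Gamma^{-1/2}vw^*(I-P)$. The antiholomorphic derivative is the adjoint of this matrix. We write
\begin{equation}\label{eq:dP}
\partial_\nu P=U^*\chi(\Gamma)vw^*(I-P)+\mathsf b_\nu,\qquad\mathsf b_\nu=U^*\Pi\,\Gamma^{-1/2}vw^*(I-P).
\end{equation}
The matrix $\mathsf b_\nu$ has rank at most one.

\begin{lemma}\label{le:small}
We have $\E\int\|\mathsf b_\nu\|_F^2\,d\nu\le\kappa\,\E\,\mathsf n_m\le L\omega_M$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth nonincreasing function, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $\varepsilon>0$, put $f(x)=\psi(x)/(x+\varepsilon)$ and $g(x)=xf(x)$. Gaussian integration by parts gives
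\[
\E\Tr g(\Gamma)=\E\Tr X^*f(\Gamma)X=\sum_k\E\Tr\big[A_k^*\,\partial_{x_k}(f(\Gamma)X)\big].
\]
Let $X=\sum_i\sqrt{\lambda_i}\,e_iu_i^*$ be a singular value decomposition, and let $f[\cdot,\cdot]$ denote the divided difference. Since $\partial_{x_k}\Gamma=A_kX^*$, we have
\begin{align*}
e_i^*\,\partial_{x_k}(f(\Gamma)X)\,u_j&=\big(f(\lambda_i)+\lambda_jf[\lambda_i,\lambda_j]\big)e_i^*A_ku_j=g[\lambda_i,\lambda_j]\,e_i^*A_ku_j,\\
\partial_{x_k}(f(\Gamma)X)\,(I-P)&=f(\Gamma)A_k(I-P).
\end{align*}
Therefore
\[
\E\sum_k\|f(\Gamma)^{1/2}A_k(I-P)\|_F^2=\E\Tr g(\Gamma)-\E\sum_{i,j,k}g[\lambda_i,\lambda_j]\,|e_i^*A_ku_j|^2 .
\]
We have $\Tr g(\Gamma)\le\mathsf n_m$. The factor $x/(x+\varepsilon)$ is increasing, so $g[\lambda_i,\lambda_j]\ge-\sup|\psi'|$ uniformly in $\varepsilon$. This divided difference vanishes unless $\min(\lambda_i,\lambda_j)\le3/4$. Finally, $\sum_{j,k}|e_i^*A_ku_j|^2\le1$ for each $i$, and $\sum_{i,k}|e_i^*A_ku_j|^2\le\kappa_0p$ for each $j$.

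The right-hand side is thus at most $\kappa\,\E\,\mathsf n_m$. We conclude by monotone convergence as $\varepsilon\to0$.
\end{proof}

The set where some $\Gamma_m$ is singular is a proper complex algebraic subset, so it has real codimension at least two. Almost every line parallel to a real coordinate axis avoids it. By Lemma \ref{le:small}, $\mathcal C^1$ functions of $(P_1,\dots,P_M)$ therefore belong to the Gaussian Sobolev space, and the Poincar\'e inequality applies to them.

\subsection{Proof of Theorem \ref{th:main}(iii)}

By \eqref{eq:dP},
\begin{equation}\label{eq:dphi}
\partial_\nu\Tr\phi(H)=w^*(I-P)\phi'(H)U^*\chi(\Gamma)v+\Tr\phi'(H)\mathsf b_\nu .
\end{equation}
By \eqref{eq:basic}, the square of the first term has integral at most $2\kappa_0p\|\phi'(H)U^*\|_F^2$. The sum of these bounds over $m$ is $2\kappa_0p\Tr H\phi'(H)^2$. The second term is at most $\|\phi'(H)\|\|\mathsf b_\nu\|_F$, because $\mathsf b_\nu$ has rank at most one. Hence, with constants independent of $\phi$,
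\begin{equation}\label{eq:var}
M^2L\Var\hp\le\kappa\,\E\int\lambda\phi'(\lambda)^2\,d\hm+\omega_M\sup_{[0,M]}\phi'^2 .
\end{equation}
Since $\int\lambda\,d\hm=1$, this proves the variance bound.

For the deviation bound, put $\widetilde P_m=\min(1,2X_m^*X_m)$ in the sense of functional calculus, and $\widetilde H=\sum_m\widetilde P_m$. Let $F_1=\Tr\phi(\widetilde H)$ and $F_2=ML-\Tr\widetilde H$. Since $\widetilde H\le H$ and $|\phi'|\le1$, we have $|\Tr\phi(H)-F_1|\le F_2$. By \eqref{eq:n}, $\E F_2\le ML\omega_M$.

Apply the Lipschitz function $s\mapsto\min(1,2s^2)$ to the Hermitian dilation of $X_m$. This shows that $X_m\mapsto\widetilde P_m$ is $\kappa$-Lipschitz in the Frobenius norm. The difference of two values of $\widetilde P_m$ has rank at most $2L$, so this map is $\kappa\sqrt L$-Lipschitz into the trace norm. By \eqref{eq:basic}, the map $(x_k)\mapsto X_m$ has norm at most $\sqrt{\kappa_0p}$.

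Thus $F_1$ and $F_2$ are Lipschitz functions of all the Gaussian variables, with constant $\kappa\sqrt{LpM}\le\kappa\sqrt L$. We apply Gaussian concentration to both and use
\[
|\Tr\phi(H)-\E\Tr\phi(H)|\le|F_1-\E F_1|+|F_2-\E F_2|+2\E F_2 .\qed
\]

\subsection{Fluctuations of the resolvent}

Put $G=(H-z)^{-1}$, $G_m=(H-P_m-z)^{-1}$, $\overline G=\E G$ and $\overline G_m=\E G_m$.

\begin{lemma}\label{le:fluct}
For every deterministic matrix $V$,
\[
\|\Psi_m((G_m-\overline G_m)V)\|_2\le C(z)\,p\,\|V\|,\qquad\E\int|w^*(G_m-\overline G_m)w|^2\le C(z)\,p .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a linear map from the $N\times N$ matrices, with the Frobenius norm, to a Hilbert space. We claim that
\[
\E\|\mathcal L(G_m-\overline G_m)\|^2\le C(z)\big(p\|\mathcal L\|_{HS}^2+N\omega_M\|\mathcal L\|_{op}^2\big).
\]
Apply the Poincar\'e inequality to each coordinate $\Tr AG_m$ of $\mathcal L(G_m)$, and split the derivatives as in \eqref{eq:dP}. For the holomorphic derivatives, the first parts contribute at most
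\[
\kappa p\sum_{j\ne m}\|G_mAG_mU_j^*\|_F^2=\kappa p\|G_mAG_m(H-P_m)^{1/2}\|_F^2\le C(z)\,p\|A\|_F^2 .
\]
After summing over the coordinates, each $\mathsf b_\nu$ contributes $\kappa\|\mathcal L(G_m\mathsf b_\nu G_m)\|^2\le C(z)\|\mathcal L\|_{op}^2\|\mathsf b_\nu\|_F^2$. The antiholomorphic derivatives are handled in the same way, and the claim follows from Lemma \ref{le:small}.

For $\mathcal L(A)=\Psi_m(AV)$ with $\|V\|\le1$, we have $\|\mathcal L\|_{op}^2\le\kappa p$ and
\[
\|\mathcal L\|_{HS}^2\le\iint|v(\nu)^*v(\mu)|^2|w(\nu)^*w(\mu)|^2\le\kappa_0^2Lp .
\]
For $\mathcal L(A)=w^*Aw\in L^2$, we have $\|\mathcal L\|_{op}^2\le1/N$ and $\|\mathcal L\|_{HS}^2=1$.
\end{proof}

\section{Evaluation of the expectation of $\hp$}\label{sec:mean}

In this section $z\in\mathbb C^+$, and $\xi=1/M+\sqrt{\eta_N}$. Let $\mathcal A_z$ be the convex set of $N\times N$ matrices $A$ such that $\|A\|\le1/\Imm z$, $\Imm A\ge0$ and $\Imm(zA)\ge0$. It contains $0$, $G$, $G_m$ and their expectations. For $A\in\mathcal A_z$, the inverses of $I+UAU^*$ and of $I+\Psi A$ have norm at most $|z|/\Imm z$. With $B_m=(I+U_mG_mU_m^*)^{-1}$, the resolvent identity gives
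\begin{equation}\label{eq:res}
G=G_m-G_mU_m^*B_mU_mG_m,\qquad U_mG=B_mU_mG_m,\qquad GU_m^*=G_mU_m^*B_m .
\end{equation}

\subsection{Expansion with respect to one block}

Let $A\in\mathcal A_z$ be deterministic, and put
\[
B=(I+UAU^*)^{-1},\qquad K=X(I+A)X^*=\Gamma^{1/2}B^{-1}\Gamma^{1/2},\qquad\Omega=\chi(\Gamma)B\chi(\Gamma).
\]
The matrix $\Omega$ is a bounded substitute for $K^{-1}$. Indeed $\|\Omega\|\le C(z)$ and
\[
\Omega K=I-\Pi-\chi(\Gamma)B\Pi B^{-1}\Gamma^{1/2}.
\]
By \eqref{eq:n} and H\"older's inequality, $\|\Omega K-I\|_q\le C(z)\omega_M$ for each fixed $q$.

Suppose that $K=\Omega_0^{-1}+\Theta$, where $\Omega_0$ is deterministic and $\|\Omega_0\|+\|\Omega_0^{-1}\|\le C(z)$. Iterating the identity $\Omega=\Omega_0-\Omega\Theta\Omega_0+(\Omega K-I)\Omega_0$ gives, for fixed $k$ and $q$,
\begin{equation}\label{eq:exp}
\Big\|\Omega-\sum_{j<k}\Omega_0(-\Theta\Omega_0)^j-\Omega(-\Theta\Omega_0)^k\Big\|_q\le C(z)\omega_M .
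\end{equation}
Since $\chi(\Gamma)X=(I-\Pi)U$, we also have, for deterministic $V$,
\begin{equation}\label{eq:BO}
\E\tr BUVU^*=\E\tr\Omega XVX^*+\mathcal O_z(\omega_M\|V\|).
\end{equation}

\begin{lemma}\label{le:one}
For deterministic $A\in\mathcal A_z$ and $V$,
\[
\big|\E\tr BUVU^*-\tr(I+\Psi A)^{-1}\Psi(V)\big|\le C(z)\big(p\|V\|_2+\omega_M\|V\|\big).
\]
\end{lemma}

\begin{proof}
Take $\Omega_0=(I+\Psi A)^{-1}$, $\Theta=\Delta(I+A)$ and $k=2$ in \eqref{eq:exp}. Then $\Omega=\Omega_0-\Omega_0\Theta\Omega_0+\Omega_2$ with $\|\Omega_2\|_2\le C(z)p$. Insert this and $XVX^*=\Psi(V)+\Delta(V)$ in \eqref{eq:BO}. The terms $\tr\Omega_0\Delta(V)$ and $\tr\Omega_0\Theta\Omega_0\Psi(V)$ have mean zero. The remaining error terms are $\mathcal O_z(p\|V\|_2)$ by Lemma \ref{le:quad} and \eqref{eq:psi}.
\end{proof}

\subsection{Approximation of the expected resolvent}

For $A\in\mathcal A_z$, put
\[
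\Sigma(A)=\sum_m\Psi_m^\dagger\big((I+\Psi_mA)^{-1}\big),\qquad\mathcal F(A)=(\Sigma(A)-z)^{-1}.
\]
We have $\|\Sigma(A)\|\le C(z)$, $\Imm\Sigma(A)\le0$ and $\Imm(\Sigma(A)/z)\le0$. Hence $\mathcal F(A)\in\mathcal A_z$ and
\begin{equation}\label{eq:ImF}
\Imm\mathcal F(A)=\mathcal F(A)^*\big(\Imm z-\Imm\Sigma(A)\big)\mathcal F(A)\ge1/C(z).
\end{equation}
By \eqref{eq:psi}, $\mathcal F$ is $C(z)$-Lipschitz for $\|\cdot\|_2$.

\begin{lemma}\label{le:stab}
For deterministic $A\in\mathcal A_z$, we have $\|A-t\|_2\le C(z)\big(\sqrt{\eta_N}+\|A-\mathcal F(A)\|_2\big)$.
\end{lemma}

\begin{proof}
Since $\mathcal F$ is Lipschitz, it is enough to prove the bound with $\mathcal F(A)$ in place of $A$. We may therefore assume that $W=\Imm A\ge1/C(z)$. Put $D=A-t$, $F=\mathcal F(A)$ and $T_m=(I+\Psi_mA)^{-1}$. From $T_m-b=-b\Psi_m(D)T_m$ and \eqref{eq:mp}, we obtain
\begin{equation}\label{eq:Ft}
F-t=-t(\Sigma(A)-cb)F=-cbt\,\overline EF+bt\,QF,\qquad Q=\sum_m\Psi_m^\dagger\big(\Psi_m(D)T_m\big).
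\end{equation}
Let $R=DW^{-1}D^*$, so that $\left(\begin{smallmatrix}R&D\\D^*&W\end{smallmatrix}\right)\ge0$. Apply $\Psi_m$ to each block of this matrix, and conjugate by $\mathrm{diag}(I,T_m)$. Then apply $\Psi_m^\dagger$ to each block and sum over $m$. Since $T_m^*\Psi_m(W)T_m=-\Imm T_m$, adding $\Imm z$ to the last block gives
\[
\begin{pmatrix}\sum_m\Psi_m^\dagger\Psi_m(R)&Q\\Q^*&\Imm z-\Imm\Sigma(A)\end{pmatrix}\ge0 .
\]
The Schur complement of the last block has nonnegative trace. By \eqref{eq:ImF}, this means that
\[
\|QF(\Imm F)^{-1/2}\|_2^2\le\sum_m\tr\Psi_m^\dagger\Psi_m(R)=c\tr(I+\overline E)R .
\]
Put $x(A)=\|(A-t)(\Imm A)^{-1/2}\|_2$. Then $\tr R=x(A)^2$ and $|\tr\overline ER|\le C(z)\sqrt{\eta_N}\,x(A)$. Hence \eqref{eq:Ft} gives
\[
x(F)\le|\zeta|\,x(A)+C(z)\sqrt{\eta_N}.
\]
Both $\Imm A$ and $\Imm F$ are at least $1/C(z)$, so $|x(F)-x(A)|\le C(z)\|F-A\|_2$. We conclude using $1-|\zeta|\ge1/C(z)$ and $\|A-t\|_2\le C(z)x(A)$.
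\end{proof}

\begin{proposition}\label{pr:first}
For every $m$ and every deterministic $V$ with $\|V\|\le1$,
\begin{gather}
\|\overline G-t\|_2+\|\overline G_m-t\|_2+\|\Psi_m((G_m-t)V)\|_2\le C(z)\,\xi,\label{eq:first}\\
\|U_m(G_m-t)U_m^*\|_2+\|B_m-b\|_2\le C(z)(\sqrt p+\xi).\label{eq:Bb}
\end{gather}
\end{proposition}

\begin{proof}
Let $V$ be any deterministic matrix. By \eqref{eq:res}, $\tr V(G_m-G)=p\tr B_mU_mG_mVG_mU_m^*$. We apply Lemma \ref{le:one} conditionally on $G_m$, with $V=(\overline G_m-\overline G)^*$. This gives $\|V\|_2^2\le C(z)(p\|V\|_2+\omega_M)$, and therefore
\begin{equation}\label{eq:GmG}
\|\overline G_m-\overline G\|_2\le C(z)p .
\end{equation}
Next, $I+zG=\sum_mP_mG$. Using \eqref{eq:res} and Lemma \ref{le:one}, we get
\[
\tr V(I+z\overline G)=p\sum_m\E\tr(I+\Psi_mG_m)^{-1}\Psi_m(G_mV)+\mathcal O_z(p\|V\|_2+\omega_M\|V\|).
\]
By Lemma \ref{le:fluct} and \eqref{eq:GmG}, replacing $(I+\Psi_mG_m)^{-1}$ by $(I+\Psi_m\overline G)^{-1}$ costs $\mathcal O_z(p\|V\|_2)$. We then take the expectation of the remaining factor and replace $\overline G_m$ by $\overline G$. This has the same cost, because $\|\Psi_m^\dagger((I+\Psi_m\overline G)^{-1})\|\le C(z)p$. Thus $\mathcal E=I+z\overline G-\Sigma(\overline G)\overline G$ satisfies
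\[
|\tr V\mathcal E|\le C(z)(p\|V\|_2+\omega_M\|V\|).
\]
Since $\|\mathcal E\|\le C(z)$, the choice $V=\mathcal E^*$ gives $\|\mathcal E\|_2\le C(z)p$. As $\overline G-\mathcal F(\overline G)=-\mathcal F(\overline G)\mathcal E$, Lemma \ref{le:stab} bounds $\|\overline G-t\|_2$. The rest of \eqref{eq:first} follows from \eqref{eq:GmG} and Lemma \ref{le:fluct}. Finally, \eqref{eq:Bb} follows from \eqref{eq:UAU} and $B_m-b=-bU_m(G_m-t)U_m^*B_m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(ii)}

Fix $m$. We apply \eqref{eq:exp} conditionally on $A=G_m$, with $k=4$, $\Omega_0=b$ and
\begin{equation}\label{eq:Theta}
\Theta=\tau+\Delta(I+G_m),\qquad\tau=\Psi_m(G_m-t).
\end{equation}
By \eqref{eq:BO} with $V=I$,
\[
\E\tr B_m=\E\tr\big[(b-b^2\Theta+b^3\Theta^2-b^4\Theta^3+b^4\Omega\Theta^4)(I+\Delta(I))\big]+\mathcal O_z(\omega_M).
\]
We expand this in products of the factors $\tau$, $\Delta(I+G_m)$ and $\Delta(I)$. We have $\|\tau\|\le C(z)$ and $\|\tau\|_2\le C(z)\xi$. Together with Lemma \ref{le:quad}(i), this shows that each factor has norm $\|\cdot\|_q$ at most $C(z)\xi^{2/q}$ for $q=4,5$. Consequently:
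\begin{itemize}
\item products of four or five factors contribute $\mathcal O_z(\xi^2)$;
\item so do products of three factors that contain $\tau$, by H\"older's inequality with exponents $2,4,4$;
\item the other products of three factors contribute $\mathcal O_z(p^2)$, by Lemma \ref{le:quad}(iii);
\item $\tau^2$ contributes $\mathcal O_z(\xi^2)$, and terms that contain exactly one $\Delta$ and at most one $\tau$ have mean zero.
\end{itemize}
By Lemma \ref{le:quad}(ii), we are left with
\begin{equation}\label{eq:trB}
\E\tr B_m=b-b^2\E\tr\tau+b^3\E\langle I+G_m,I+G_m\rangle-b^2\E\langle I,I+G_m\rangle+\mathcal O_z(\xi^2).
\end{equation}

Now $\E\tr\tau=\tr\Lambda_m(\overline G_m-t)$. By \eqref{eq:res}, Lemma \ref{le:one} and \eqref{eq:first},
\[
\tr\Lambda_m(\overline G_m-\overline G)=p\,\E\tr B_mU_mG_m\Lambda_mG_mU_m^*=b\,\E\langle G_m,G_m\rangle+\mathcal O_z(p\xi).
\]
The terms $\langle G_m,G_m\rangle$ therefore cancel in \eqref{eq:trB}. Moreover $\E\langle I,G_m\rangle=t\langle I,I\rangle+\mathcal O_z(p\xi)$ and $\langle I,I\rangle=p(1+\tr E_m^2)$. Since $b^3(1+2t)-b^2(1+t)=-b^3t^2$, we obtain
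\[
\E\tr B_m=b-b^2\tr\Lambda_m(\overline G-t)-pb^3t^2(1+\tr E_m^2)+\mathcal O_z(\xi^2).
\]

We average over $m$ and use $|\tr\overline E(\overline G-t)|\le C(z)\xi^2$. Since $U_mGU_m^*=I-B_m$, we have $1+z\tr G=c-p\sum_m\tr B_m$. Also $1+zt=c-cb$. Subtracting gives
\[
(z-cb^2)(\tr\overline G-t)=cp\,b^3t^2(1+\theta_N)+\mathcal O_z(\xi^2).
\]
By \eqref{eq:mp}, $z-cb^2=-(1-\zeta^2)/t$. The Stieltjes transform of $\E\hm-\mu_{mp,c}$ is therefore
\[
\frac{\tr\overline G-t}c=\frac{1+\theta_N}M\,\frac{\zeta^3}{\sqrt c\,(1-\zeta^2)}+\mathcal O_z(\xi^2)=-\frac{1+\theta_N}M\,a_2(\phi_z,c)+\mathcal O_z(\xi^2),
\]
where we used \eqref{eq:ak}. The Helffer--Sj\"ostrand formula and Lemma \ref{le:tail} now give \eqref{eq:bias}.\qed

\subsection{Proof of Proposition \ref{pr:opt}(i) and of Theorem \ref{th:main}(i)}

Write $\E P_m=p(\Lambda_m+V_m)$. The matrix $V_m$ is Hermitian, with $\tr V_m=0$ and $\|V_m\|\le\kappa M$. Lemma \ref{le:one} with $A=0$, $z=\ii$ and $V=V_m$ gives $\|V_m\|_2^2\le\kappa p\|V_m\|_2+\omega_M$. Hence $\|V_m\|_2\le\kappa p$. For $\phi(\lambda)=\lambda^2$, independence gives
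\begin{align*}
\E\hp&=1+\frac1{ML}\sum_{m\ne m'}\Tr(\E P_m\,\E P_{m'})\\
&=1+c\tr\Big(I+\overline E+\frac1M\sum_mV_m\Big)^2-\frac c{M^2}\sum_m\tr(\Lambda_m+V_m)^2 .
\end{align*}
Expanding the squares proves Proposition \ref{pr:opt}(i).

Suppose that $\eta_N\to0$. We use Theorem \ref{th:main}(ii), Theorem \ref{th:main}(iii) with $s=N^{1/4}$, and the Borel--Cantelli lemma. Since $M\sqrt L\ge\sqrt{cN}$, they show that $\hp\to\int\phi\,d\mu_{mp,c_\star}$ almost surely for every smooth $\phi$ with compact support. This gives almost sure weak convergence.

Conversely, weak convergence and Lemma \ref{le:tail} imply that $\E\int\lambda^2d\hm\to1+c_\star$. By Proposition \ref{pr:opt}(i), this forces $\eta_N\to0$.\qed

\section{Approximation by a Gaussian distribution}\label{sec:clt}

We prove Theorem \ref{th:main}(iv). Lemma \ref{le:reg} and the Cauchy--Schwarz inequality give $\frac1M\sum_m\|h_m\|_{L^2}^2\le\kappa\sqrt{\rho_N}\to0$. In particular $\xi\to0$. The estimates of Section \ref{sec:mean} extend to $\Imm z<0$ by conjugation. In the first three steps, $\phi=\sum_j\alpha_j\phi_{z_j}$ is a real finite linear combination with $z_j\notin\mathbb R$.

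\medskip\noindent\textbf{Step 1: reduction to quadratic forms.}
Put $\Xi_m(z)=b(G_m-t)$. The matrix $\Xi_m^\phi=-\sum_j\alpha_j\partial_z\Xi_m(z_j)$ is Hermitian, bounded and independent of $X_m$. By \eqref{eq:res},
\[
(I-P_m)GU_m^*=\big[(G_m-t)U_m^*-U_m^*\,U_m(G_m-t)U_m^*\big]B_m .
\]
Hence \eqref{eq:Bb} gives $\E\|(I-P_m)GU_m^*-\Xi_m(z)U_m^*\|_F^2\le C(z)L(p+\xi^2)$. We differentiate in $z$, and use $\phi'(H)=-\sum_j\alpha_j\partial_zG(z_j)$ and $\|\chi(\Gamma)-\Gamma^{1/2}\|_2\le\kappa\sqrt p$. This gives
\[
\E\|(I-P_m)\phi'(H)U_m^*\chi(\Gamma_m)-\Xi_m^\phi X_m^*\|_F^2\le\kappa L(p+\xi^2).
\]

Note that $\partial_\nu\Tr X_m\Xi_m^\phi X_m^*=w^*\Xi_m^\phi X_m^*v_m$. Apply the Poincar\'e inequality in $X_m$ alone, with \eqref{eq:dphi}, \eqref{eq:basic} and Lemma \ref{le:small}. The conditional variance of $\Tr\phi(H)-\Tr X_m\Xi_m^\phi X_m^*$ given the other blocks has mean at most $\kappa pL(p+\xi^2)$.

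Let $\E_m$ be the conditional expectation given $X_1,\dots,X_m$. The bound just obtained also applies to the second moment of the $m$th martingale difference of this variable. By orthogonality,
\[
\Tr\phi(H)-\E\Tr\phi(H)=\sum_m\mathsf d_m+o_{\mathbb P}(\sqrt L),\qquad\mathsf d_m=\Tr\Delta_m(\E_{m-1}\Xi_m^\phi).
\]

For deterministic $A$ and $A'$, Wick's formula gives
\[
\E\big[\Tr\Delta_m(A)\Tr\Delta_m(A')\big]=\iint|v_m(\nu)^*v_m(\mu)|^2\,w(\nu)^*Aw(\mu)\;w(\mu)^*A'w(\nu).
\]
The integral of $|w(\nu)^*Aw(\mu)|^2$ in either variable is at most $\|A\|^2/N$. So the above expression is $\mathcal O(Lp\|A\|\|A'\|)$. Conditionally on the past, $\mathsf d_m$ is a centered Gaussian quadratic form, and therefore $\E\mathsf d_m^4\le\kappa(Lp)^2$. It follows that $L^{-2}\sum_m\E\mathsf d_m^4\le\kappa/M\to0$.

For $|l|<L$, put $u_l=1-|l|/L$, and let $J_l=N\int e^{2\pi\ii l\nu}ww^*$ be the shift matrix. We have
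\[
|d(\nu)^*d(\mu)|^2=L\sum_{|l|<L}u_le^{2\pi\ii l(\nu-\mu)},
\]
and $|v_m(\nu)^*v_m(\mu)|^2$ differs from this by at most $\kappa L^2(h_m(\nu)+h_m(\mu))$. Thus
\begin{equation}\label{eq:cov}
\E\big[\Tr\Delta_m(A)\Tr\Delta_m(A')\big]=p\sum_{|l|<L}u_l\tr(J_lAJ_{-l}A')+\mathcal O\big(Lp\|h_m\|_{L^2}\|A\|\|A'\|\big).
\end{equation}

\medskip\noindent\textbf{Step 2: a trace with two resolvents.}
Fix $m$ and $l$. Let $H'$ be built from $X_1,\dots,X_{m-1}$ and from independent copies of the other blocks. Put $G=(H-z_1)^{-1}$ and $G'=(H'-z_2)^{-1}$. We write $t_i,b_i,\zeta_i$ for the values at $z_i$. We claim that
\begin{equation}\label{eq:two}
g:=\E\tr J_lGJ_{-l}G'=\frac{t_1t_2}{1-(m/M)\,u_l\,\zeta_1\zeta_2}+o(1),
\end{equation}
uniformly in $m$ and $l$, and locally uniformly in $z_1,z_2$.

Changing or removing one block changes this trace by $\mathcal O(p)$, by a rank bound. The matrix $J_lJ_{-l}-I$ has rank less than $L$. Hence $z_1G=-I+\sum_kP_kG$, \eqref{eq:res} and \eqref{eq:first} give
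\[
z_1g=-t_2+p\sum_k\E\tr\big(B_k\,U_kG_kJ_{-l}G'J_lU_k^*\big)+o(1).
\]
For $k\ge m$, the matrix $G'$ is independent of $X_k$. By \eqref{eq:UAU} and \eqref{eq:Bb}, the $k$th expectation equals
\[
b_1\E\tr\Psi_k(G_kJ_{-l}G'J_l)+o(1)=b_1g+\mathcal O(\|h_k\|_{L^2})+o(1).
\]
For $k<m$, we first write $G'=G_k'-G_k'U_k^*B_k'U_kG_k'$. The first part gives the same contribution as above. The second gives
\[
-b_1b_2\,\E\tr\big[\Psi_k(G_kJ_{-l}G_k')\,\Psi_k(G_k'J_l)\big]+o(1).
\]
By \eqref{eq:first}, we may replace $\Psi_k(G_k'J_l)$ by $t_2\Psi_k(J_l)$. By \eqref{eq:psidiff}, we may then replace $\Psi_k$ by $\Psi^\w$ at the cost $\mathcal O(\|h_k\|_{L^2})$. Since $w(\mu)^*J_lw(\mu)=(1-|l|/N)e^{2\pi\ii l\mu}$, the Fourier expansion of $|d(\nu)^*d(\mu)|^2$ gives
\[
\tr\Psi^\w(A)\Psi^\w(J_l)=u_l(1-|l|/N)\tr AJ_l .
\]
The second part is therefore $-b_1b_2t_2u_lg+\mathcal O(\|h_k\|_{L^2})+o(1)$. Summing over $k$, we obtain
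\[
z_1g=-t_2+cb_1g-c\,(m/M)\,b_1b_2t_2u_l\,g+o(1).
\]
Since $cb_1-z_1=1/t_1$, $cb_1b_2t_1t_2=\zeta_1\zeta_2$ and $|\zeta_1\zeta_2|<1$, this proves \eqref{eq:two}.

\medskip\noindent\textbf{Step 3: the limiting variance.}
By the rank bound and the Efron--Stein inequality, the traces $\tr J_lGJ_{-l}G'$, $\tr G$ and $\tr G'$ have variance $\mathcal O(Mp^2)=o(1)$. Moreover $\E_{m-1}\tr J_lGJ_{-l}G'=\tr J_l(\E_{m-1}G)J_{-l}(\E_{m-1}G')$. Hence, in mean square,
\[
\tr J_l\big(\E_{m-1}\Xi_m(z_1)\big)J_{-l}\big(\E_{m-1}\Xi_m(z_2)\big)=b_1b_2(g-t_1t_2)+o(1).
\]
Insert this in \eqref{eq:cov}, sum over $m$ and divide by $L$. The result is a Riemann sum, and
\[
\frac1L\sum_m\E_{m-1}\big[\Tr\Delta_m(\E_{m-1}\Xi_m(z_1))\,\Tr\Delta_m(\E_{m-1}\Xi_m(z_2))\big]
\]
converges in $L^1$, locally uniformly in $z_1,z_2$, to
\[
2\int_0^1\!\!\int_0^1u\zeta_1\zeta_2\Big(\frac1{1-su\zeta_1\zeta_2}-1\Big)ds\,du=\sum_{k\ge2}\frac{2(\zeta_1\zeta_2)^k}{k(k+1)},
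\]
where $\zeta$ now corresponds to $c_\star$. By Cauchy's formula we may differentiate in $z_1$ and $z_2$. By \eqref{eq:ak}, this gives $L^{-1}\sum_m\E_{m-1}\mathsf d_m^2\to\sigma^2(\phi)$ in probability. The martingale CLT proves the result for $\phi=\sum_j\alpha_j\phi_{z_j}$, since $M\sqrt L(\hp-\E\hp)=L^{-1/2}(\Tr\phi(H)-\E\Tr\phi(H))$.

\medskip\noindent\textbf{Step 4: admissible functions.}
Let $\phi$ be admissible and let $\varepsilon>0$. By the Weierstrass theorem and Riemann sums of Cauchy's integral, there is a real combination $\psi$ of functions $\phi_z$, $z\notin\mathbb R$, such that $|\phi'-\psi'|\le\varepsilon$ on $[0,\lambda_\star]$. By \eqref{eq:var} and Lemma \ref{le:tail},
\[
\limsup M^2L\Var(\hp-\widehat\psi_N)\le\kappa\varepsilon^2 .
\]
By Parseval's identity, $\sigma^2(\phi-\psi)\le2\sum_kk^2a_k(\phi-\psi,c_\star)^2\le\kappa\varepsilon^2$. Letting $\varepsilon\to0$ completes the proof.\qed

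\section{Study of the influence of the spectral densities}\label{sec:white}

In this section Assumptions \ref{a1}--\ref{a5} hold. By Lemma \ref{le:reg}, for every $m$,
\begin{equation}\label{eq:unif}
\|E_m\|_2\le\kappa L^{-\gamma},\qquad\|h_m\|_{L^\infty}\le\kappa L^{-\min(\gamma_0,1/2)} .
\end{equation}
We prove two comparison estimates, for $\phi$ smooth with compact support.

\subsection{A comparison based on modulation invariance}

\begin{proposition}\label{pr:A}
We have $|\E\hp-\E\hp^\w|\le\kappa L^{-2\min(\gamma_0,1/2)}+N\omega_M$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the event that $\|H\|\le\lambda_\star$ and $\mathsf n_m=0$ for all $m$. Define $\mathcal G^\w$ in the same way. Each complement has probability at most $N\omega_M$. Put $X_m'=X_m-X_m^\w$, so that $\E\|X_m'\|_F^2=L\|h_m\|_{L^2}^2$.

We work on $\mathcal G\cap\mathcal G^\w$. Since $U(I-P^\w)=\Gamma^{-1/2}X'(I-P^\w)$, the matrices $U(I-P^\w)$ and, symmetrically, $U^\w(I-P)$ have Frobenius norm at most $2\|X'\|_F$. The identity
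\[
H-H^\w=\sum_mU_m^*\big[U_m(I-P_m^\w)\big]-\sum_m\big[U_m^\w(I-P_m)\big]^*U_m^\w
\]
then gives $\|H-H^\w\|_F^2\le\kappa\sum_m\|X_m'\|_F^2$.

Decompose $P-P^\w$ into blocks according to $P^\w$. The two diagonal blocks have trace norm at most $4\|X'\|_F^2$. The upper off-diagonal block is $P^\w X^*\Gamma^{-1}X'(I-P^\w)$. It differs by at most $\kappa\|X'\|_F^2$ in trace norm from
\[
Q=(X^\w)^*(\Gamma^\w)^{-1}X'(I-P^\w).
\]
The second-order Taylor formula for $\Tr\phi$ now gives
\[
\Big|\Tr\phi(H)-\Tr\phi(H^\w)-2\operatorname{Re}\sum_m\Tr\phi'(H^\w)Q_m\Big|\le\kappa\sum_m\|X_m'\|_F^2 .
\]
By \eqref{eq:unif}, and the Cauchy--Schwarz inequality on the exceptional events, it remains to show that $\E[\mathbf 1_{\mathcal G^\w}\Tr\phi'(H^\w)Q_m]=0$.

Replace $X_m'$ by $\int fw^*dZ_m$ in this expectation. We obtain a continuous linear functional $\mathcal L(f)$ on $L^2(\mathbb R/\mathbb Z;\mathbb C^L)$. Translating all the noises $Z_j$ by $s$ preserves their law. It changes $X_j^\w$ into $D_sX_j^\w D_s'$, where the diagonal unitary matrices $D_s,D_s'$ are defined by $d(\nu+s)=D_sd(\nu)$ and $w(\nu+s)^*=w(\nu)^*D_s'$. Therefore $\mathcal L(f)=\mathcal L(D_s^*f(\cdot+s))$.

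The average of $D_s^*f(\cdot+s)$ over $s$ is $Dd(\cdot)$ for a constant diagonal matrix $D$. For this function, $X_m'$ is replaced by $DX_m^\w$. Since $X_m^\w(I-P_m^\w)=0$, we conclude that $\mathcal L=0$.
\end{proof}

\subsection{A comparison based on successive replacements}

\begin{proposition}\label{pr:B}
Suppose that $\gamma_0>1/2$, and put $\xi=M^{-1}+L^{-\gamma}$. Then
\[
|\E\hp-\E\hp^\w|\le\kappa\big(L^{-\gamma}\xi+L^{-1/2}\xi^{3/2}\big)+N\omega_M .
\]
\end{proposition}

\begin{proof}
Following Lindeberg's method, we replace the blocks $X_m$ by $X_m^\w$ one at a time. By \eqref{eq:unif}, all intermediate models satisfy Proposition \ref{pr:first} with the present value of $\xi$.

Consider the $m$th replacement, and let $G_m$ be the resolvent of the sum of the other projections. Define $\Theta$ by \eqref{eq:Theta}, so that $K=X(I+G_m)X^*=b^{-1}+\Theta$. A dot denotes the derivative in $z$. By \eqref{eq:res},
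\[
\frac1L\Tr(G_m-G)=\tr K^{-1}XG_m^2X^*=\tr K^{-1}(\dot t+\dot\Theta).
\]
This quantity is $\mathcal O_z(1)$. By the Helffer--Sj\"ostrand formula, it is enough to prove that its expectation changes by $\mathcal O_z(L^{-\gamma}\xi+L^{-1/2}\xi^{3/2}+N\omega_M)$ when $X$ is replaced by $X^\w$.

We first compare $\Theta$ and $\Theta^\w$. By \eqref{eq:psidiff}, \eqref{eq:unif}, Lemma \ref{le:fluct} and \eqref{eq:first},
\[
\|\tau-\tau^\w\|_2\le C(z)L^{-1/2}(\sqrt p+\xi)\le C(z)L^{-1/2}\xi^{1/2}.
\]
For deterministic $A$, Wick's formula gives
\[
\|\Delta(A)-\Delta^\w(A)\|_2^2=\frac1L\iint|w(\nu)^*Aw(\mu)|^2\,\|v(\nu)v(\mu)^*-d(\nu)d(\mu)^*\|_F^2\le\frac{\kappa p}L\|A\|^2 .
\]
Together with the bounds used for \eqref{eq:trB}, this yields
\begin{equation}\label{eq:Tdiff}
\|\Theta-\Theta^\w\|_2\le C(z)L^{-1/2}\xi^{1/2},\qquad\|\Theta\|_4+\|\Theta^\w\|_4\le C(z)\xi^{1/2}.
\end{equation}
The same bounds hold for $\dot\Theta$ and $\dot\Theta^\w$. We now use the identity
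\[
K^{-1}(\dot t+\dot\Theta)=b\dot t+(b\dot\Theta-b^2\dot t\,\Theta)+(b^3\dot t\,\Theta^2-b^2\Theta\dot\Theta)+K^{-1}(b^2\Theta^2\dot\Theta-b^3\dot t\,\Theta^3).
\]

For the linear terms, $\E\tr(\Theta-\Theta^\w)=\tr E_m(\overline G_m-t)=\mathcal O_z(L^{-\gamma}\xi)$. The same bound holds for the derivative.

For the quadratic terms, $\E\tr\Theta^2=\E\tr\tau^2+\E\langle I+G_m,I+G_m\rangle$. The first summand changes by $\mathcal O_z(\xi\|\tau-\tau^\w\|_2)=\mathcal O_z(L^{-1/2}\xi^{3/2})$. The second changes by $\mathcal O_z(p\|E_m\|_2)=\mathcal O_z(L^{-\gamma}\xi)$. This also covers $\tr\Theta\dot\Theta=\frac12\partial_z\tr\Theta^2$.

For the last term, consider the event $\{\mathsf n_m=\mathsf n_m^\w=0\}$. On it, $K^{-1}$, $\Theta$, $\dot\Theta$ and their white versions have norm at most $C(z)$. We also have $K^{-1}-(K^\w)^{-1}=-K^{-1}(\Theta-\Theta^\w)(K^\w)^{-1}$. Change one factor at a time. Each resulting product contains one difference $\Theta-\Theta^\w$ or $\dot\Theta-\dot\Theta^\w$, and at least two further factors among $\Theta,\dot\Theta,\Theta^\w,\dot\Theta^\w$. By \eqref{eq:Tdiff} and H\"older's inequality, the total is $\mathcal O_z(L^{-1/2}\xi^{3/2})$.

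The complementary event has probability at most $L\omega_M$. The trace of the last term is the difference between a bounded quantity and a polynomial in $\Theta,\dot\Theta$, so its second moment is $\mathcal O_z(1)$. This event therefore contributes $\mathcal O_z(N\omega_M)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(v)}

The hypotheses imply that $L\to\infty$ and $\rho_N\to0$, so item (iv) applies. It remains to show that $M\sqrt L\,|\E\hp-\E\hp^\w|\to0$. Since $M\ge(\log N)^4$, the quantity $\omega_M$ is smaller than any negative power of $N$. By Lemma \ref{le:tail}, we may assume that $\phi$ has compact support.

If $\gamma_0\le1/2$, Proposition \ref{pr:A} gives the bound $\kappa ML^{1/2-2\gamma}+o(1)$, which tends to $0$. If $\gamma_0>1/2$, Proposition \ref{pr:B} gives the bound
\[
\kappa\big(L^{1/2-\gamma}+ML^{1/2-2\gamma}+M^{-1/2}+ML^{-3\gamma/2}\big)+o(1).
\]
This tends to $0$, because $\gamma>1/2$ and $3\gamma/2\ge2\gamma-1/2$. The last assertion follows from \eqref{eq:bias} applied to white noises, for which $\eta_N=\theta_N=0$.\qed

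\subsection{Proof of Proposition \ref{pr:opt}(ii)}

We give all the series the same spectral density $\mathcal S$, so that $\eta_N=\theta_N$.

If $\gamma_0\ge1$, take the autoregressive process of order one with $r(k)=2^{-|k|}$. Its innovations decomposition gives $d^*\mathcal R^{-1}d=1+(L-1)/\mathcal S$. Hence $\epsilon_m=(\mathcal S-1)/L$ and $\eta_N\sim\frac23L^{-2}$.

If $\gamma_0<1$, take $\mathcal S(\nu)=1+L^{-\gamma_0}\cos(2\pi L\nu)$. Then $\mathcal R=I$, $\epsilon_m=\mathcal S-1$ and $\eta_N\sim\frac12L^{-2\gamma_0}$.

Assumptions \ref{a4} and \ref{a5} hold in both cases. Suppose that $\gamma_0>1/2$ and $\liminf M/L^{2\gamma-1/2}>0$. Then $M\sqrt{\eta_N}\to\infty$, and Proposition \ref{pr:opt}(i) gives $\E\hp-\E\hp^\w\sim c_\star\eta_N\asymp L^{-2\gamma}$.\qed

\appendix

\section{Proof of Lemma \ref{le:quad}}\label{app:quad}

(i) We may assume that $\|A\|=1$ and that $q=2r$ is even. Let $X'$ be an independent copy of $X$, and let $X_\pm=(X\pm X')/\sqrt2$. The matrices $X_\pm$ are independent copies of $X$, and
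\[
XAX^*-X'AX'^*=X_+AX_-^*+X_-AX_+^* .
\]
By Jensen's inequality, $\|\Delta(A)\|_q\le2\|XAX'^*\|_q$.

Apply \eqref{eq:nck} to $XAX'^*$ conditionally on $X'$. The two matrices on its right-hand side are
\[
\int\|X'A^*w\|^2\,vv^*\qquad\text{and}\qquad pX'A^*\Lambda_mAX'^*\le\kappa_0p\,X'X'^* .
\]
For each unit vector $e$, the measure $|e^*v|^2d\nu$ is a probability. By Jensen's inequality, the normalized trace of the $r$th power of the first matrix is at most $\kappa_0\int\|X'A^*w\|^{2r}$. The Gaussian vector $X'A^*w$ has mean square norm at most $\kappa_0p$, so the expectation of this bound is at most $\kappa_0\,r!\,(\kappa_0p)^r$.

For the second matrix, \eqref{eq:nck} applied to $X'$ gives $\E\tr(X'X'^*)^r\le(\kappa r)^r$. Altogether, $\E\tr|XAX'^*|^{2r}\le(\kappa r^2p)^r$.

(ii) Only one Wick pairing survives the centering. It gives $L^{-1}\Tr(p\Lambda_mA\,p\Lambda_mA')=\langle A,A'\rangle$.

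(iii) Two pairings survive. The first gives $L^{-1}p^3\Tr(\Lambda_mA_1\Lambda_mA_2\Lambda_mA_3)$, which is at most $\kappa_0^3p^2\prod_i\|A_i\|$ in absolute value. The second gives
\[
\frac1L\iiint k_1(\nu_1,\nu_3)\,k_3(\nu_3,\nu_2)\,k_2(\nu_2,\nu_1),\qquad k_i(\nu,\mu)=v(\nu)^*v(\mu)\;w(\nu)^*A_iw(\mu).
\]
This equals $L^{-1}\Tr[\mathcal C(I\otimes A_1)\mathcal C(I\otimes A_3)\mathcal C(I\otimes A_2)]$, where $\mathcal C=\int(v\otimes w)(v\otimes w)^*$. We have $\Tr\mathcal C=L$, and $\|\mathcal C\|\le\kappa_0p$ by the computation that gives \eqref{eq:basic}. The result follows.\qed

\section{Proof of Lemma \ref{le:reg}}\label{app:reg}

We omit the index $m$. The inequality $\tr E^2\le\|\epsilon\|_{L^2}^2$ follows from Parseval's identity. Let $F_L=|d(0)^*d(\cdot)|^2/L$ be the Fej\'er kernel. The Cauchy--Schwarz inequality gives $(d^*\mathcal Rd)(d^*\mathcal R^{-1}d)\ge L^2$. Its matrix version gives $\mathcal R^{-1}\le\int\mathcal S^{-1}dd^*$. Hence
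\[
\frac1{F_L*\mathcal S}\le\frac1L\,d^*\mathcal R^{-1}d\le F_L*\mathcal S^{-1},
\]
and therefore $|\epsilon|\le\kappa|F_L*\mathcal S-\mathcal S|+\kappa|F_L*\mathcal S^{-1}-\mathcal S^{-1}|$. For any $f\in L^2$ with Fourier coefficients $\widehat f(k)$,
\[
\|F_L*f-f\|_{L^2}^2=\sum_k\ell_k^2|\widehat f(k)|^2\asymp L\int_0^{1/L}\|f(\cdot+s)-f\|_{L^2}^2\,ds .
\]
The increments of $\mathcal S^{-1}$ are at most $s_{min}^{-2}$ times those of $\mathcal S$. This proves the bound on $\epsilon$.

Next, $v-d=\mathcal R^{-1/2}(\sqrt{\mathcal S(\nu)}-\mathcal R^{1/2})d$. By the spectral theorem, $\|v-d\|\le\kappa\|(\mathcal S(\nu)-\mathcal R)d(\nu)\|$. For $0\le j<L$, the $j$th entry of the last vector is
\[
e^{2\pi\ii j\nu}\sum_{k:\ j-k\notin[0,L-1]}r(k)\,e^{-2\pi\ii k\nu}.
\]
A given $k$ occurs for exactly $L\ell_k$ values of $j$. Parseval's identity gives the bound on $\|h\|_{L^2}$, and the triangle inequality gives the bound on $\|h\|_{L^\infty}$.\qed

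\end{document}
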